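\documentclass{amsart}
\usepackage{amssymb, a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

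\begin{document}
\title[CMC surfaces through the ideal boundary]
{Constant mean curvature surfaces through the ideal boundary of
hyperbolic 3-space via loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The generalized Weierstrass type representation of Dorfmeister, Inoguchi
and Kobayashi produces a surface of constant mean curvature $0\le H<1$ in
$\mathbb H^3$ wherever a holomorphic frame lies in one of two open
Iwasawa cells. We remove this restriction. The surface always extends to
the whole domain of its potential, as a branched conformal immersion into
the sphere $\mathbb H^3_+\cup\mathbb S^2_\infty\cup\mathbb H^3_-$. At each
of the infinitely many small cells we determine the branch order and the
exact differentiability. The extension is real analytic precisely at the
first two small cells. It is always of class $\mathcal C^{8,1}$, and in
general not of class $\mathcal C^9$. We also characterize geometrically
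the maps into the sphere which arise from holomorphic potentials.
\end{abstract}
\maketitle

\section*{Introduction}
The method of J.~Dorfmeister, F.~Pedit and H.~Wu \cite{DPW} starts from a
holomorphic potential $\eta$, solves $\dd C=C\eta$ in a loop group, and
obtains a surface from the Iwasawa decomposition of $C$ by a Sym formula.
J.~Dorfmeister, J.~Inoguchi and S.-P.~Kobayashi \cite{DIK} established
such a representation for surfaces of constant mean curvature (CMC)
$0\le H<1$ in $\mathbb H^3$. In that case the Iwasawa decomposition has
two open cells, and the surface is defined only off the \textit{singular
set} $S$ on which $C$ leaves them. In their examples the surface tends to
infinity along $S$ and returns in a second copy of $\mathbb H^3$. The
study of this behavior was left open.

Minimal surfaces which cross the ideal boundary go back to M.~Babich and
A.~Bobenko \cite{BaBo}. L.~Heller and S.~Heller \cite[Section 5]{HH}
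obtained a transversal crossing under an assumption on the degeneracy of
the factorization. A.~Bobenko, S.~Heller and N.~Schmitt \cite{BHS} used
potentials to construct surfaces with several ends, and pointed out that
the behavior along $S$ is hard to characterize in general. S.~Heller,
L.~Schiemanowski and H.~Weiss \cite{HSW} related transversal crossings to
harmonic maps into de Sitter space whose rank drops in a controlled way.
S.-P.~Kobayashi and P.~Wang \cite{KW} constructed minimal surfaces which
cross along a given regular analytic arc. The crossings in these results
correspond to the first of an infinite sequence of \textit{small cells}.
For CMC surfaces in Minkowski space, D.~Brander, W.~Rossman and N.~Schmitt
\cite{BRS} listed the small cells of a different real form and analyzed
the surface at the first two of them.

In this paper we treat all small cells and all $0\le H<1$, for every
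holomorphic potential and every initial value of $C$. We set aside the
totally umbilic case, which is elementary (Remark \ref{rm:umbilic}). Our
main result, Theorem \ref{thm:main}, says that the surface extends across
all of $S$ to a branched conformal immersion $f$ into
$\mathbb S^3=\mathbb H^3_+\cup\mathbb S^2_\infty\cup\mathbb H^3_-$.
Suppose that $C(z_0)$ lies in the $k$-th small cell. Let $p-1$ be the
order at $z_0$ of the upper right entry of the leading term of $\eta$ (in
\cite{DIK} one has $p=1$), and let $\delta-2$ be the order of the Hopf
differential. Then $f$ has multiplicity
$$
m=(k-1)\delta+p\quad(k\mbox{ odd}),\qquad m=k\delta-p\quad(k\mbox{ even})
$$
at $z_0$, and near $z_0$ the set $S$ consists of $2m$ analytic arcs meeting
at equal angles. One might expect $f$ to be real analytic. This is true for
$k\le2$ and false for every $k\ge3$: there $f$ is of class
$\mathcal C^{m+2\delta-1,1}$ but never of class $\mathcal C^{m+2\delta}$.
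For the regularity theory of general Willmore and constrained Willmore
branch points, compare \cite{KS}, \cite{Ber}.

The converse is Theorem \ref{thm:converse}. Consider a CMC surface in
$\mathbb S^3$, in the above sense, which is defined on a non-compact
Riemann surface. It comes from a holomorphic potential if and only if it
has, at each point on the ideal boundary, a branch point expansion which
is $\mathcal C^\infty$ in polar coordinates. No finite order of
differentiability suffices here.

The idea of the proof is to move the frame from the $k$-th small cell to
the first by $k-1$ Weyl reflections. This creates poles, but their orders
are graded in such a way that a dilation centered on the ideal boundary
removes all of them. Potentials with poles and meromorphic frames were
studied, for CMC surfaces in Euclidean space, by J.~Dorfmeister and
G.~Haak \cite{DH}.

Section \ref{sc:Sym} puts the representation of \cite{DIK} into a form
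adapted to the ideal boundary. In sections \ref{sc:Iwasawa} and
\ref{sc:Potential} we list the small cells and derive a normal form for
the frame at each of them. Sections \ref{sc:DPW} and \ref{sc:converse}
contain the main theorem and its converse. The examples in section
\ref{sc:Ex} show that both are sharp. A standard fact on differential
equations is recalled in the appendix.

\section{Loop groups and the Sym formula}\label{sc:Sym}
\subsection{}
Fix $H=\tanh q$ with $q\ge0$, put $\zeta_0=e^{-q}$, and choose $r_0>e^q$.
Let $\A$ be the Banach algebra of series $\phi=\sum\phi_n\zeta^n$ with
$\sum|\phi_n|r_0^{|n|}<\infty$, and let $\A^+$ and $\A^-$ be the
subalgebras of power series in $\zeta$ and in $\zeta^{-1}$. We extend
complex conjugation to $\A$, and entrywise to matrices, by
$$
\bar\phi(\zeta)=\overline{\phi(-1/\bar\zeta)},
$$
and denote its fixed algebra by $\A_\R$. We use the groups
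\begin{gather*}
G=\SL(\A),\qquad U=\SL(\A_\R),\qquad G^\pm=\SL(\A^\pm),\\
B=\{g\in G^+\mid g(0)\mbox{ is lower triangular}\},\qquad
N=\{g\in G^-\mid g(\infty)\mbox{ is upper unipotent}\},
\end{gather*}
with Lie algebras $\mathfrak g,\mathfrak u,\mathfrak g^\pm,\mathfrak b,
\mathfrak n$. Since $1$ and $i(\zeta+\zeta^{-1})$ lie in $\A_\R$,
evaluation at $\zeta_0$ maps $U$ onto $\SL\C$. With the matrix units
$E_{ij}$ we put $e_0=E_{12}$, $e_1=\zeta^{-1}E_{21}$,
$\sigma_3=\diag(1,-1)$, $x(w)=\Id+wE_{12}$, $y(w)=\Id+wE_{21}$ and
$$
\kappa=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\quad
s_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
s_1=\begin{pmatrix}0&-\zeta\\\zeta^{-1}&0\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&\zeta\\1&0\end{pmatrix}.
$$
Conjugation by $\Pi$ preserves $B$ and $N$, and exchanges $e_0$ with $e_1$
and $s_0$ with $s_1$.

By the Birkhoff decomposition \cite[Chapter 8]{PS}, multiplication
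$N\times B\to G$ is biholomorphic onto an open set, and $G$ is the disjoint
union of the sets $NwB$ with
\begin{equation}\label{eq:Weyl}
w=\diag(\zeta^l,\zeta^{-l})\quad\mbox{or}\quad
w=\diag(\zeta^l,\zeta^{-l})s_0,\qquad l\in\mathbb Z.
\end{equation}
(The factors of an element of $G$ have entries in $\A$, as one sees by
expressing each factor through the other.)

\subsection{}\label{sc:frames}
The space $\mathfrak h=\C e_0\oplus\C e_1\oplus\mathfrak b$ is invariant
under conjugation by $B$. A \textit{holomorphic potential} is an
$\mathfrak h$-valued holomorphic $1$-form $\eta$. On a domain
$\D\subset\C$ we write
$$
\eta\equiv(ae_0+be_1)\,\dd z\mod\mathfrak b .
$$
Any solution $C:\D\to G$ of $\dd C=C\eta$ is a \textit{holomorphic frame}.
We call $\eta$ and $C$ \textit{non-umbilic} if $ab\not\equiv0$. A gauge
transformation with values in $B$ multiplies $a$ by a nowhere vanishing
function and preserves $ab$.

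The following observation will be used several times. Let $E=X\beta$ be a
smooth map into $NB$ with $E^{-1}E_{\bar z}\in\mathfrak b$. Then
$X^{-1}X_{\bar z}\in\mathfrak n\cap\mathfrak b=0$, so $X$ is holomorphic.
If in addition $E^{-1}E_z\in\mathfrak h$, then
$X^{-1}X_z\in\mathfrak n\cap\mathfrak h=\C e_0\oplus\C e_1$.

The twisted loops $g(\lambda)$ of \cite{DIK} are converted into ours by
\begin{equation}\label{eq:dictionary}
g\longmapsto\kappa LgL^{-1},\qquad
L=\diag(\lambda^{1/2},\lambda^{-1/2}),\qquad\zeta=\lambda^2 .
\end{equation}
Indeed, conjugation by $L$ carries $\Lambda^+\SL\C_\sigma$ to $B$ and the
real form $\Lambda\SL\C_{\sigma,\tau_4}$ to
\begin{equation}\label{eq:realform}
\kappa^{-1}U\kappa=\kappa U\kappa^{-1}
=\left\{\smat{\phi}{\psi}{\bar\psi}{\bar\phi}\in G\right\}.
\end{equation}
Moreover $L^{-1}\eta L=\lambda^{-1}\smat0ab0\dd z+O(\lambda^0)$. Thus our
potentials include those of \cite{DIK}, for which $a$ has no zeros. The
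initial value $\Id$ used there corresponds to $\kappa$.

\subsection{}
We regard $\R^3=\C\oplus\R\bj$ as a subspace of the quaternions, and put
$\mathbb S^3=\R^3\cup\{\infty\}$ and $\mathbb S^2_\infty=\C\cup\{\infty\}$.
The group $\SL\C$ acts conformally on $\mathbb S^3$ by
$g\cdot v=(g_{11}v+g_{12})(g_{21}v+g_{22})^{-1}$. It acts by isometries on
the hyperbolic half spaces $\mathbb H^3_\pm\ni\pm\bj$, and
$g\cdot(\pm\bj)$ is the point $\pm gg^*$ of the Hermitian matrix model. We
orient $\mathbb H^3_+$ as in \cite{DIK}, and $\mathbb H^3_-$ by reflection.
Put
$$
\bt=i\tanh q+\bj\sech q,\qquad \bn=i\sech q-\bj\tanh q,\qquad
\iota(w)=\operatorname{Re}w+(\im w)\,\bt ,\quad\iota(\infty)=\infty .
$$
The plane $\iota(\C)$ has normal $\bn$ and meets $\C$ at the angle
$\arccos H$. Since $\iota$ is an embedding of real algebras, it commutes
with the action of $\SL\R$.

\begin{lemma}\label{lm:Sym}
The set $\Omega=UG^+$ is open in $G$, and
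$$
\Sym(Fg)=F(\zeta_0)\cdot\iota(g(0)\cdot0),\qquad F\in U,\ g\in G^+,
$$
defines a real analytic map $\Omega\to\mathbb S^3$. It satisfies
$\Sym(ug\beta)=u(\zeta_0)\cdot\Sym(g)$ for $u\in U$ and $\beta\in B$. The
preimages of $\mathbb H^3_\pm$ and $\mathbb S^2_\infty$ are
$\cP_\pm=U\kappa^{\pm1}B$ and $\cP_1=UB$, and
\begin{equation}\label{eq:Sym}
\Sym(\Phi)=\Phi(\zeta_0)\cdot(\pm\zeta_0\bj)\qquad
\mbox{for }\Phi\in U\kappa^{\pm1}.
\end{equation}
\end{lemma}
{\bf Proof}. We have $\mathfrak u+\mathfrak g^+=\mathfrak g$ and
$U\cap G^+=\SL\R$. Hence multiplication $U\times G^+\to G$ is a real
analytic submersion, and $\Sym$ is well defined by the equivariance of
$\iota$. The double cosets $\SL\R\backslash G^+/B$ correspond to the three
orbits of $\SL\R$ on $\C\cup\{\infty\}$, which contain
$\kappa^{\pm1}\cdot0=\pm i$ and $0$. Finally
$\kappa^{\pm1}\cdot(\pm t\bj)=\pm((1-t^2)i+2t\bj)/(1+t^2)$ for $t>0$, and
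this is $\iota(\pm i)$ for $t=\zeta_0$. $\Box$

\medskip
Up to a fixed isometry, \eqref{eq:Sym} is the Sym formula
$\pm\Phi\diag(e^{-q/2},e^{q/2})\Phi^*$ used in \cite[Section 9]{DIK} on the
two open cells. Its continuation over $\cP_1$ is a version of the known
crossing \cite{HH}, \cite{HSW}.

\begin{lemma}\label{lm:invariance}
If $g\in\cP_\pm$ and $h\in\Pi G^+\Pi^{-1}$, then $gh\in\cP_\pm$ and
$\Sym(gh)=\Sym(g)$.
\end{lemma}
{\bf Proof}. Write $g=\Phi\beta$ with $\Phi\in U\kappa^{\pm1}$ and
$\beta\in B$. Since $G^+=\mathrm{SU}_2B$, we have $\beta h=h_1\beta_1$
with $h_1\in\Pi\,\mathrm{SU}_2\Pi^{-1}$ and $\beta_1\in B$. The loop $h_1$
has the form $\smat{c}{\zeta d}{-\zeta^{-1}\bar d}{\bar c}$ with
$c,d\in\C$. It lies in \eqref{eq:realform}, and $h_1(\zeta_0)$ fixes
$\pm\zeta_0\bj$. Now apply \eqref{eq:Sym} to $\Phi h_1$. $\Box$

\subsection{}
A \textit{branched CMC surface} in $\mathbb H^3_\pm$ will mean a smooth
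weakly conformal map which, on a dense open set, is an immersion of mean
curvature $H$, and whose oriented unit normal extends smoothly to all
points. An \textit{extended frame} is a smooth map $\Phi$ into
$U\kappa^{\pm1}$ with
\begin{equation}\label{eq:Lax}
\Phi^{-1}\dd\Phi=\begin{pmatrix}
i\vartheta&A_0\,\dd z-\zeta\bar A_1\,\dd\bar z\\
\zeta^{-1}A_1\,\dd z+\bar A_0\,\dd\bar z&-i\vartheta\end{pmatrix},
\end{equation}
where $\vartheta$ is a real $1$-form, $A_0$ and $A_1$ are complex
functions, and $A_0\ne0$ on a dense set. In our notation the
representation on the open cells reads as follows.

\begin{proposition}[{\cite[Sections 4, 6 and 9]{DIK}}]\label{pr:DIK}
\mbox{}
\begin{enumerate}
\item For an extended frame $\Phi$, the map $\Sym\circ\,\Phi$ is a branched
CMC surface with metric $4\cosh^2q\,|A_0\dd z|^2$ and Hopf differential
$-2\cosh q\,A_0A_1\dd z^2$. Its unit normal at a point is determined by the
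value of $\Phi(\zeta_0)$ there.
\item Locally every branched CMC surface arises in this way. The frame is
unique up to $\Phi\mapsto u\Phi d$, where $u\in U$ is constant,
$u(\zeta_0)=\Id$, and $d$ is a map into the diagonal subgroup of
$\mathrm{SU}_2$.
\item A holomorphic frame with values in $\cP_\pm$ and $a\not\equiv0$ is
locally of the form $\Phi\beta$, with an extended frame $\Phi$ and a map
$\beta$ into $B$. Here $A_0/a$ is nowhere zero and $A_0A_1=ab$.
\end{enumerate}
\end{proposition}
In \cite{DIK} this is shown for immersions: at $\zeta_0$, equation
\eqref{eq:Lax} is the Gauss--Weingarten system of the frame
$\Phi\diag(e^{-q/2},e^{q/2})$, which is adapted to the point and the unit
normal. Such a frame also exists near a branch point, and the identities
hold there by continuity. Taking $C=x(z)$, we see that $\iota$ has mean
curvature $H$ in both half spaces.

\begin{remark}\label{rm:umbilic}{\rm
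If $a\equiv0$, no surface results. If $b\equiv0$, then $C$ stays in one
coset of $G^+$. So either $C$ never meets $\Omega$, or
$\Sym\circ\,C$ is defined everywhere and is congruent to $\iota\circ w$
with a meromorphic function $w$. This settles the case $ab\equiv0$.}
\end{remark}

\section{The small cells}\label{sc:Iwasawa}
Let $\omega_k=s_1s_0s_1\cdots$ be the alternating product with $k-1$
factors, so that $\omega_1=\Id$. We call $\cP_k=U\omega_kB$ the
\textit{$k$-th small cell}. The next theorem is the analogue of the
decomposition in \cite{BRS}. For polynomial loops, orbits of this kind are
classified in general by the affine Matsuki duality \cite{Nad}, \cite{CY}.
We give a direct proof for our Banach group.

\begin{theorem}[Iwasawa decomposition]\label{thm:Iwasawa}
The group $G$ is the disjoint union of $\cP_+$, $\cP_-$ and the cells
$\cP_k$, $k\ge1$. The orbit $\cP_k$ of $U\times B$ has real codimension
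$2k-1$.
\end{theorem}
{\bf Proof}. Put $P(g)=\bar g^{-1}g$. Then $\bar PP=\Id$, the fibers of
$P$ are the cosets $Ug$, and $P(g\beta)=\bar\beta^{-1}P(g)\beta$. The
group $s_0\bar Bs_0^{-1}$ is generated by $N$ and the constant diagonal
matrices. Hence $G$ is the disjoint union of the sets $\bar BwB$ with $w$
as in \eqref{eq:Weyl}, and the $w$ with $P(g)\in\bar BwB$ depends only on
$UgB$. Changing $g$ within $gB$, we may assume $P=w\beta$ with $\beta\in
B$. From $w\beta=\bar\beta^{-1}\bar w^{-1}$ we infer that $w\bar w$ is a
constant diagonal matrix and that $w\beta w^{-1}\in\bar B$.

Suppose that $w$ is off-diagonal. The first condition gives $w=s_0$, and
the second shows that $\beta$ is constant and diagonal. So
$P=\smat0c{-1/c}0$, and $\bar PP=\Id$ means $c\in i\R$. A positive diagonal
factor reduces $c$ to $\pm i$. Then $P=P(\kappa^{\pm1})$ and
$g\in\cP_\pm$.

Suppose that $w=\diag(\zeta^l,\zeta^{-l})$. Then $\beta$ has constant
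diagonal entries, $\beta_{12}=0$ if $l\ge0$, and $\beta_{21}=0$ if $l<0$.
Thus $\beta=\diag(c,c^{-1})(\Id+\nu)$ with a strictly triangular
$\nu\in\mathfrak b$. The diagonal of $\bar PP=\Id$ gives $(-1)^l|c|^2=1$.
So $l=2j$, and a unitary diagonal factor reduces $c$ to $1$. Now
$\bar PP=\Id$ says $\bar\nu=-w\nu w^{-1}$, and therefore
$$
P(g(\Id-\nu/2))=w(\Id-\nu/2)(\Id+\nu)(\Id-\nu/2)=w
=P\bigl(\diag((i\zeta)^j,(i\zeta)^{-j})\bigr).
$$
Hence the remaining double cosets are represented, without repetition, by
$t_j=\diag(\zeta^j,\zeta^{-j})$, $j\in\mathbb Z$. We have
$\omega_{2j+1}=t_j$ for $j\ge0$ and $s_0\omega_{2j}=t_{-j}$ for $j\ge1$,
and $s_0\in U$. This proves the first claim.

The diagonal, upper right and lower left entries of $t_j\mathfrak bt_j^{-1}$
range over $\A^+$, $\zeta^{2j+1}\A^+$ and $\zeta^{-2j}\A^+$. The subspace
$\A_\R+\zeta^n\A^+$ of $\A$ has real codimension $\max(2n-1,0)$. So
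$\mathfrak u+t_j\mathfrak bt_j^{-1}$ has codimension $2k-1$. $\Box$

\section{Potentials at a small cell}\label{sc:Potential}
\subsection{}
A \textit{meromorphic frame} is a holomorphic map $X$ from a punctured disc
around $z=0$ into $N$, with at most a pole at $0$, such that
$X^{-1}X_z=ae_0+be_1$ and $ab\not\equiv0$. Its \textit{type} is
$(p,r)=(\ord a+1,\ord b+1)$, where $\ord$ is the order at $0$. We put
$\delta=p+r$. Writing $X=\sum_{n\ge0}X_n\zeta^{-n}$ and $X_{-1}=0$, we have
\begin{equation}\label{eq:recursion}
X_n'=aX_nE_{12}+bX_{n-1}E_{21}.
\end{equation}
In particular $X_0=x(w)$ with $w'=a$, and $(X_1)_{21}'=b$. Hence $p\ne0$
and $r\ne0$. We call $X$ \textit{graded} if
\begin{equation}\label{eq:graded}
\ord\,(X_n)_{ij}\ge n\delta+(j-i)p\qquad\mbox{for all }n,i,j.
\end{equation}
For fixed $\delta$ and $p$, these inequalities are preserved under
products of $N$-valued maps.

\begin{lemma}\label{lm:reflection}
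Let $X$ be a meromorphic frame of type $(p,r)$.
\begin{enumerate}
\item If $X$ is graded or $p<0$, there is a meromorphic frame $\tilde X$
of type $(-p,r+2p)$ with $s_0XB=\tilde XB$ for small $z\ne0$.
\item If $X$ is graded or $r<0$, there is a meromorphic frame $\tilde X$
of type $(p+2r,-r)$ with $s_1XB=\tilde XB$ for small $z\ne0$.
\end{enumerate}
In both cases $\tilde X$ is graded if $X$ is graded.
\end{lemma}
{\bf Proof}. (1) Since $w'=a$, either hypothesis gives $\ord w=p$. Write
$X=Yx(w)$, so that $Y=\Id$ at $\zeta=\infty$. We have
$$
s_0x(w)=x(-1/w)\beta,\qquad
\beta=\begin{pmatrix}-1/w&0\\-1&-w\end{pmatrix}\in B.
$$
Thus $s_0X=\tilde X\beta$, where $\tilde X=s_0Ys_0^{-1}x(-1/w)$ takes
values in $N$. By section \ref{sc:frames},
$\tilde X^{-1}\tilde X_z=aw^{-2}e_0+bw^2e_1$, which gives the type. If $X$
is graded, then $Y$ satisfies \eqref{eq:graded}. So $s_0Ys_0^{-1}$ and
$x(-1/w)$ satisfy \eqref{eq:graded} with $-p$ in place of $p$.

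(2) Conjugation by $\Pi$ exchanges $p$ and $r$ and preserves the property
of being graded. So (2) follows from (1). $\Box$

\subsection{}
Let $C$ be a non-umbilic holomorphic frame near $z=0$ with $C(0)\in\cP_k$.
Put $p=\ord a+1$, $\delta=\ord(ab)+2$ and
\begin{equation}\label{eq:m}
m=\begin{cases}(k-1)\delta+p&\mbox{if $k$ is odd},\\
k\delta-p&\mbox{if $k$ is even}.\end{cases}
\end{equation}
Since $0<p<\delta$, we have
\begin{equation}\label{eq:range}
(k-1)\delta<m<k\delta .
\end{equation}

\begin{proposition}[Normal form]\label{pr:normal}
There are $u\in U$ and a graded meromorphic frame $X$ of type
$(m,\delta-m)$ such that $CB=uXB$ for small $z\ne0$.
\end{proposition}
{\bf Proof}. Let $C(0)=u\omega_k\beta_0$ with $u\in U$ and $\beta_0\in B$.
Near $0$ the Birkhoff decomposition gives $CB=u\omega_kX^0B$, with a
holomorphic map $X^0$ into $N$ and $X^0(0)=\Id$. It has type
$(p,\delta-p)$. Integrate \eqref{eq:recursion} from $0$. The order of an
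entry rises by at least $p$ from the first column of $X^0_n$ to the
second, and by at least $\delta-p$ from the second column of $X^0_n$ to
the first column of $X^0_{n+1}$. Hence $X^0$ is graded. Now apply Lemma
\ref{lm:reflection} to the factors of $\omega_k$, from right to left. The
number $\delta$ is unchanged. The first entry of the type changes by
$p\mapsto-p$ under $s_0$ and by $p\mapsto2\delta-p$ under $s_1$, hence by
$p\mapsto p+2\delta$ under $s_1s_0$. This gives \eqref{eq:m}. $\Box$

\section{Generalized Weierstrass type representation on the whole domain}
\label{sc:DPW}
\subsection{}
For a holomorphic frame $C$ on $\D$, the singular set is
$S=\{z\in\D\mid C(z)\notin\cP_+\cup\cP_-\}$. By Theorem \ref{thm:Iwasawa},
each point of $S$ is mapped into exactly one $\cP_k$. We write
$\mathcal C^{n,1}$ for the class of maps with locally Lipschitz $n$-th
derivatives.

\begin{theorem}\label{thm:main}
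Let $0\le H<1$ and let $C$ be any non-umbilic holomorphic frame on $\D$.
Then $S$ is nowhere dense, and $\Sym\circ\,C$ extends from $\D\setminus S$
to a weakly conformal map $f:\D\to\mathbb S^3$ of class $\mathcal C^{8,1}$
with $f^{-1}(\mathbb S^2_\infty)=S$. Let $C(z_0)\in\cP_k$, define $\delta$
and $m$ at $z_0$ as in \eqref{eq:m}, and write $z-z_0=\rho e^{i\theta}$.
\begin{enumerate}
\item After applying an element of $\SL\C$, we have
$$
f=\rho^m\hat f(\rho,\theta),\qquad
\hat f(0,\theta)=\iota(ce^{im\theta}),\qquad c\in\C^\times,
$$
where $\hat f$ is real analytic near the circle $\rho=0$. Thus $f$ has
multiplicity $m$ at $z_0$, and its limiting tangent plane meets
$\mathbb S^2_\infty$ at the angle $\arccos H$.
\item Near $z_0$ the set $S$ consists of $2m$ real analytic arcs which
issue from $z_0$ at equal angles. Away from $z_0$, the frame $C$ maps these
arcs into $\cP_1$. The sectors between them are mapped by $f$ alternately
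into $\mathbb H^3_+$ and $\mathbb H^3_-$.
\item If $k\le2$, then $f$ is real analytic near $z_0$.
\item If $k\ge3$, then $f$ is of class $\mathcal C^{m+2\delta-1,1}$ near
$z_0$, but it is of class $\mathcal C^{m+2\delta}$ in no neighborhood of
$z_0$.
\end{enumerate}
\end{theorem}
{\bf Proof of (1)--(3)}. Let $z_0=0$. By Proposition \ref{pr:normal} and
Lemma \ref{lm:Sym}, for $z\ne0$ we may replace $C$ by a graded frame
$X=Yx(w)$ of type $(m,\delta-m)$. Here $w=cz^m+\cdots$ with $c\ne0$, and
$Y=\Id+\sum_{n\ge1}Y_n\zeta^{-n}$ satisfies \eqref{eq:graded} with $m$ in
place of $p$. Put
\begin{equation}\label{eq:D}
D(t)=\diag(t^{m/2},t^{-m/2}).
\end{equation}
The coefficient of $\zeta^{-n}$ in $\hat Y=D(z)^{-1}YD(z)$ vanishes to
order at least $n\delta$. Consider the Laurent expansion of $\hat Y$ in
$z$. A coefficient of it is zero as soon as all its coefficients in $\zeta$
are zero. Hence $\hat Y$ is holomorphic at $0$, and
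$\hat Y=\Id+\zeta^{-1}\hat Y_1+O(z^{2\delta})$ in the norm of $\A$.
Therefore
\begin{equation}\label{eq:Z}
Z:=D(\rho)^{-1}YD(\rho)=D(e^{i\theta})\hat YD(e^{i\theta})^{-1}
=\Id+\zeta^{-1}Z_1+O(\rho^{2\delta}),\qquad Z_1=O(\rho^\delta),
\end{equation}
and both $Z$ and $\hat w=w/\rho^m$ are real analytic in $(\rho,\theta)$
near $\rho=0$. We have
$$
X=D(\rho)\,Zx(\hat w)\,D(\rho)^{-1}.
$$
At $\rho=0$ the middle factor is $x(ce^{im\theta})\in\Omega$. The matrix
$D(\rho)$ lies in $U\cap B$ and acts on $\R^3$ as the dilation by $\rho^m$.
So $X\in\Omega$ for small $z\ne0$, and
$$
\Sym(X)=\rho^m\hat f,\qquad\hat f=\Sym(Zx(\hat w)).
$$
This proves (1), with $f(0)=0$.

The $\bj$-component of $\hat f(0,\theta)$ is $\sech q\,\im(ce^{im\theta})$.
It has $2m$ simple, equally spaced zeros. The implicit function theorem and
Lemma \ref{lm:Sym} give (2). In particular $S$ is nowhere dense, and the
points with $k\ge2$ form a closed discrete set.

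For $k=1$, assertion (3) is contained in Lemma \ref{lm:Sym}. For $k=2$,
write $C(0)=us_1\beta_0$ and put $h=(s_1\beta_0)^{-1}\in\Pi G^+\Pi^{-1}$.
Then $Ch\in\Omega$ near $0$, so $\Sym(Ch)$ is real analytic. By Lemma
\ref{lm:invariance} it agrees with $f$ off $S$, hence everywhere near $0$.
$\Box$

\subsection{}
{\bf Proof of (4)}. We keep the notation and use $m>2\delta$, which
follows from \eqref{eq:range}. Write $Y_1=\smat{c_1}{c_0}{c_2}{-c_1}$, and
let $b$ now denote the coefficient of $e_1$ in $X^{-1}X_z$. From
$Y^{-1}Y_z=\zeta^{-1}b\,x(w)E_{21}x(-w)$ we get $c_2'=b$ and $c_1'=bw$.
Together with \eqref{eq:graded} and $\ord b=\delta-m-1$, this gives
$$
\ord c_0\ge m+\delta,\qquad\ord c_1\ge\delta,\qquad\ord c_2=\delta-m .
$$
The loop $F=\exp(\zeta^{-1}Z_1-\zeta\bar Z_1)$ lies in $U$, and
$Z=F\exp(\zeta\bar Z_1)+O(\rho^{2\delta})$ by \eqref{eq:Z}. Since
$\exp(\zeta\bar Z_1)\in G^+$ equals $\Id$ at $\zeta=0$, and $\Sym$ is
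locally Lipschitz, we obtain
$\hat f=F(\zeta_0)\cdot\iota(\hat w)+O(\rho^{2\delta})$. Expanding the
action to first order yields, with $v=\iota(w)$,
$$
f=v+\tilde c_0+\tilde c_1v+v\tilde c_1-v\tilde c_2v+O(\rho^{m+2\delta}),
$$
where
$$
\tilde c_l=e^qc_l-e^{-q}\bar c_l=2\sinh q\;\iota(c_l)+2(\im c_l)\,\bn .
$$
As $\bn$ anticommutes with $\bt$, we have $\bn v+v\bn=(w+\bar w)\bn$ and
$v\bn v=|w|^2\bn$. Hence
\begin{equation}\label{eq:expansion}
f=\iota(W)+2\im(h_0+h_1\bar w)\,\bn+O(\rho^{m+2\delta}),
\end{equation}
where the functions
$$
W=w+2\sinh q\,(c_0+2c_1w-c_2w^2),\qquad h_0=c_0+c_1w,\qquad h_1=c_1-c_2w
$$
are holomorphic at $0$. We have $\ord h_0\ge m+\delta$. Since $h_1(0)=0$
and $h_1'=-c_2w'$, we have $\ord h_1=\delta$.

By (1), the remainder in \eqref{eq:expansion} is $\rho^{m+2\delta}$ times
a real analytic function of $(\rho,\theta)$. Its Cartesian derivatives of
order $l$ are therefore $O(\rho^{m+2\delta-l})$. This proves
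$f\in\mathcal C^{m+2\delta-1,1}$.

Now write $f=\iota(\Xi)+\Psi\bn$ with $\Xi$ complex and $\Psi$ real.
Conformality holds off $S$, hence everywhere, and it reads
$\Xi_z\,\partial_z\bar\Xi+\Psi_z^2=0$. By \eqref{eq:expansion} we have
$\Xi_z=mcz^{m-1}(1+O(\rho))$ and $\Psi_z=\Theta+O(\rho^{m+\delta})$. Here
$\Theta$ is the part of degree $m+\delta-1$ of
$-i(h_1'\bar w-\bar h_1w'+h_0')$, so that
$$
\Theta=\epsilon_1z^{\delta-1}\bar z^m+\epsilon_2z^{m-1}\bar z^\delta
+\epsilon_3z^{m+\delta-1},\qquad\epsilon_1\ne0 .
$$
Consequently
$$
\partial_z\bar\Xi=-\frac{\Theta^2}{mc\,z^{m-1}}+O(\rho^{m+2\delta}).
$$
The first term is homogeneous of degree $m+2\delta-1$. If $f$ were of class
$\mathcal C^{m+2\delta}$, this term would be a polynomial in $z$ and
$\bar z$ by Taylor's theorem. But its monomial with the lowest power of $z$
is a non-zero multiple of $z^{2\delta-m-1}\bar z^{2m}$, and
$2\delta-m-1<0$. This proves (4).

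Finally, $\delta\ge2$ and $m>2\delta$ give $m+2\delta-1\ge8$. So $f$ is of
class $\mathcal C^{8,1}$ on $\D$, and Theorem \ref{thm:main} is proved.
$\Box$

\begin{corollary}
Let $C$ be non-umbilic and let $a$ have no zeros, as in \cite{DIK}.
\begin{enumerate}
\item The branch points of $f$ are exactly the points with $k\ge2$. They
lie on $\mathbb S^2_\infty$, and their multiplicities satisfy
$m\equiv\pm1\pmod{2\delta}$.
\item On a component of $\D\setminus S$ which is relatively compact in
$\D$, the map $f$ is a proper, hence complete, immersion into
$\mathbb H^3_\pm$.
\item For all $g$ outside a meagre subset of $G$, the frame $gC$ gives a
real analytic immersion of all of $\D$ into $\mathbb S^3$.
\end{enumerate}
\end{corollary}
{\bf Proof}. Assertion (1) follows from Proposition \ref{pr:DIK} and from
\eqref{eq:m} with $p=1$. Assertion (2) holds because $f$ is continuous and
maps $S$ into $\mathbb S^2_\infty$. For (3), the rank theorem and the
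separability of $G$ show that $\cP_k$ is a countable union of submanifolds
of codimension $2k-1$. The same is true of its preimage under the
submersion $(g,z)\mapsto gC(z)$. The projections of these submanifolds to
$G$ are Fredholm of index $3-2k$. For $k\ge2$ their images are meagre by
the Sard--Smale theorem \cite{Smale}. $\Box$

\section{Existence of holomorphic potentials}\label{sc:converse}
\subsection{}
We now describe the maps of Theorem \ref{thm:main} without reference to
loop groups.

\begin{definition}\label{df:general}{\rm
A continuous map $f$ from a connected Riemann surface $M$ to $\mathbb S^3$
is a \textit{generalized CMC surface} if the following conditions hold.
\begin{enumerate}
\item[(i)] The set $M^\circ=f^{-1}(\mathbb H^3_+\cup\mathbb H^3_-)$ is
dense. On it $f$ is a branched CMC surface of mean curvature $H$ whose Hopf
differential is not identically zero.
\item[(ii)] Each point of $M\setminus M^\circ$ is the center of a
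coordinate $z=\rho e^{i\theta}$ such that, after applying an element of
$\SL\C$, we have $f=\rho^m\hat f(\rho,\theta)$ with an integer $m\ge1$ and
$\hat f\in\mathcal C^\infty([0,\varepsilon)\times S^1,\R^3)$. Moreover
$\hat f(0,\theta)=\ell(e^{im\theta})$ for a conformal linear injection
$\ell:\C\to\R^3$.
\end{enumerate}}
\end{definition}
Condition (ii) holds with $m=1$ wherever $f$ is a smooth conformal
immersion. Put $U_0=\{u\in U\mid u(\zeta_0)=\Id\}$.

\begin{theorem}\label{thm:converse}
Let $M$ be a connected non-compact Riemann surface. A map
$f:M\to\mathbb S^3$ is a generalized CMC surface if and only if it is
obtained, as in Theorem \ref{thm:main}, from a non-umbilic holomorphic
potential on $M$ and a holomorphic frame on the universal cover with
monodromy in $U_0$.
\end{theorem}
The condition is sufficient by Theorem \ref{thm:main}. We prove its
necessity in four steps. The first one uses the mean curvature sphere,
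that is, the Gauss map into de Sitter space, in the spirit of \cite{BaBo},
\cite{HH}, \cite{HSW}.

\subsection{}
{\bf Step 1: Immersed points.} Let $\Sigma_0$ be the oriented sphere
parametrized by $\iota$. Its orbit $\mathcal O\cong\SL\C/\SL\R$ consists of
the oriented spheres which meet $\mathbb S^2_\infty$ at the same oriented
angle as $\Sigma_0$. It is a closed submanifold of the space of oriented
spheres. Let $M'$ be the open set on which $f$ is a smooth immersion. For
$z\in M'$ let $\Sigma(z)$ be the oriented sphere which is tangent to $f$ at
$z$ and has the same mean curvature there. It is M\"obius invariant and
depends smoothly on the $2$-jet of $f$.

Near a point $z\in M'\cap M^\circ$, write an extended frame as
$\Phi=F_0\kappa^{\pm1}$. The surface $F_0(z,\zeta_0)\cdot\iota$ has mean
curvature $H$, and it has an extended frame with value $\Phi(z)$ at
$\pm i$. Hence $\Sigma(z)=F_0(z,\zeta_0)\cdot\Sigma_0$. By density,
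$\Sigma$ maps all of $M'$ into $\mathcal O$. So locally on $M'$ there are
smooth maps $g$ into $\SL\C$ and $w$ into $\C$ with
\begin{equation}\label{eq:gw}
\Sigma=g\cdot\Sigma_0,\qquad f=g\cdot\iota(w).
\end{equation}
There is a unique $\mathfrak u$-valued $1$-form
\begin{equation}\label{eq:alpha}
\alpha=\alpha_0+\zeta^{-1}\gamma\,\dd z-\zeta\bar\gamma\,\dd\bar z,
\qquad\alpha_0\in\mathfrak{sl}_2\R,\quad\gamma\in\mathfrak{sl}_2\C,
\end{equation}
which equals $g^{-1}\dd g$ at $\zeta_0$. Indeed, $\gamma$ is determined by
$\im(g^{-1}\dd g)=2\cosh q\,\im(\gamma\,\dd z)$, and then $\alpha_0$ is
determined by the real part.

On $M^\circ$ we have $g=F_0(\zeta_0)h$ with $h\in\SL\R$ and $h\cdot w=\pm
i$. By \eqref{eq:Lax}, the Maurer--Cartan form of $F_0h$ has the shape
\eqref{eq:alpha}, so it equals $\alpha$. Moreover $F_0hx(w)B=\Phi B$. By
density $\alpha$ is flat. Let $F$ be a $U$-valued solution of
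$\dd F=F\alpha$ with $F(\zeta_0)=g$. Again by density, $E=Fx(w)$ satisfies
\begin{equation}\label{eq:E}
E^{-1}E_{\bar z}\in\mathfrak b,\qquad E^{-1}E_z\in\mathfrak h,\qquad
\Sym(E)=f .
\end{equation}
Applying section \ref{sc:frames} to $E(z_1)^{-1}E$, we obtain a holomorphic
frame for $f$ near each $z_1\in M'$. At the points of $M^\circ$ the same
argument applies to $\Phi$.

By (ii), every point of $M\setminus M^\circ$ has a punctured neighborhood
in $M'$. So the complement of $M'\cup M^\circ$ is closed and discrete. The
Hopf differential extends holomorphically to the connected set
$M'\cup M^\circ$. Hence all these frames are non-umbilic.

\subsection{}
{\bf Step 2: Absence of logarithms.} Consider a point as in (ii), and let
$D$ be as in \eqref{eq:D}. The immersions
$$
\xi\longmapsto\rho^{-m}f(\rho e^\xi)
=e^{m\operatorname{Re}\xi}\hat f(\rho e^{\operatorname{Re}\xi},\im\xi)
$$
depend smoothly on $\rho\ge0$ and equal $\ell(e^{m\xi})$ for $\rho=0$. So
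$D(\rho)^{-1}\cdot\Sigma$ is smooth up to $\rho=0$, where it is the plane
$\ell(\C)$. This plane thus lies in $\mathcal O$. After a rotation about
the $\bj$-axis and a linear change of $z$, we may assume $\ell=\iota$. In
\eqref{eq:gw} we can then take $g=D(\rho)\hat g$ on a punctured disc,
where $\hat g$ and $w$ are smooth up to $\rho=0$, with
$\hat g(0,\theta)=\Id$ and $w(0,\theta)=e^{im\theta}$. The passage from
$g^{-1}\dd g$ to $\alpha$ has constant coefficients in the coordinate
$\log z$. Hence
$$
\alpha=\left(\frac m2\sigma_3+\rho R\right)\frac{\dd\rho}\rho
+\rho\tilde R\,\dd\theta ,
$$
where $R$ and $\tilde R$ are $\mathfrak u$-valued and smooth up to
$\rho=0$. Apply Lemma \ref{lm:Frobenius} on the ray $\theta=0$ and then
integrate in $\theta\in\R$. Up to a constant left factor in $U$, which we
drop, we get
$$
F=y(\mu\log\rho)D(\rho)Y(\rho,\theta),\qquad\mu\in\A_\R,
$$
with $Y$ smooth up to $\rho=0$ and $Y(0,\theta)=\Id$. In particular
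$D(\rho)^{-1}F\to\Id$ as $\rho\to0$. Define $T\in U$ by
$F(\rho,\theta+2\pi)=TF(\rho,\theta)$. Then $D(\rho)^{-1}TD(\rho)\to\Id$,
and so $T=y(2\pi\nu)$ with $\nu\in\A_\R$. We claim that $\mu=\nu=0$.

The map
\begin{align*}
\hat E&=D(z)^{-1}y(i\nu\log z)\,E\,D(e^{i\theta})\\
&=y\bigl(z^m(\mu\log\rho+i\nu\log z)\bigr)\,
D(e^{i\theta})^{-1}\,Yx(w)\,D(e^{i\theta})
\end{align*}
is single valued, satisfies $\hat E^{-1}\hat E_{\bar z}\in\mathfrak b$, and
tends to $x(1)$ as $z\to0$. So $\hat E=\hat X\beta\in NB$ near $0$, where
$\hat X$ extends holomorphically to $0$ with $\hat X(0)=x(1)$. The map
$$
C=y(-i\nu\log z)D(z)\hat X
$$
satisfies $CB=EB$. It is a multivalued holomorphic frame for $f$.

Put $\phi=\mu+i\nu$ and $K=\phi\hat X^{-1}E_{21}\hat X$. On the ray
$\theta=0$ we have
$$
\beta=\beta_1+\rho^m\log\rho\;K\beta_1,\qquad\beta_1=\hat X^{-1}Yx(w),
$$
where $\beta_1$ is smooth and $\beta_1(0)=\Id$. Let $\mathcal B\supset B$
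be the closed algebra of matrices over $\A^+$ which are lower triangular at
$\zeta=0$. Reduce the last identity modulo $\mathcal B$. An asymptotic
expansion in the functions $\rho^n$ and $\rho^n\log\rho$ is unique, so all
Taylor coefficients of $\beta_1$ and of $K\beta_1$ lie in $\mathcal B$.
Then so do those of $K$. Since $K$ is holomorphic, it takes values in
$\mathcal B$.

The map $\tilde K=z^mK=C^{-1}\phi E_{21}C$ satisfies $\tilde K^2=0$ and
$\tilde K_z=[\tilde K,C^{-1}C_z]$. With $L$ as in \eqref{eq:dictionary},
$L^{-1}\tilde KL$ is a power series in $\lambda$. If it were not zero, its
first non-zero coefficient would be nilpotent and would commute with
$\smat0ab0$. This is impossible, because that matrix has distinct
eigenvalues on a dense set. Hence $\phi=0$. As $\mu,\nu\in\A_\R$, the claim
follows.

\subsection{}
{\bf Step 3: Removal of the pole.} Now $X=D(z)\hat XD(z)^{-1}$ is a
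meromorphic frame with $XB=EB$. Since $\hat X(0)=x(1)$, we have
$\ord(X_0)_{12}=m$ and $\ord(X_1)_{21}\ge1-m$. So its type $(p,r)$
satisfies $p+r>0$. As long as $p$ or $r$ is negative, apply the
corresponding part of Lemma \ref{lm:reflection}. This preserves $p+r$ and
decreases $|p|+|r|$. We arrive at $EB=\omega\tilde XB$, where $\omega\in G$
is constant and $\tilde X$ has a type with two positive entries. Then
$\tilde X$ solves a linear equation whose coefficients are holomorphic at
$0$, so it is holomorphic at $0$. Thus $\omega\tilde X$ is a holomorphic
frame for $f$ on a full disc.

\medskip
{\bf Step 4: Gluing.} Cover $M$ by discs $V_i$ with connected
intersections, carrying holomorphic frames $C_i$ for $f$. By Proposition
\ref{pr:DIK} there are $u_{ij}\in U_0$ such that
$\beta_{ij}=C_i^{-1}u_{ij}C_j$ takes values in $B$ on a small disc in
$V_i\cap V_j\cap M^\circ$. By the identity theorem it does so on all of
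$V_i\cap V_j$. The element $u_{ij}$ is unique. Indeed, the stabilizer in $U$
of a point of $\cP_\pm/B$ is conjugate to the group $\mathrm{SO}_2$ of
constant loops, and so it meets $U_0$ trivially. Hence $(\beta_{ij})$ is a
holomorphic cocycle.

The principal $B$-bundle which it defines is topologically trivial, since
$B$ is connected and $M$ has the homotopy type of a graph. A topologically
trivial holomorphic principal bundle over a Stein manifold, with a Banach
Lie structure group, is holomorphically trivial \cite{Bungart}. So
$\beta_{ij}=\beta_i\beta_j^{-1}$ with holomorphic maps $\beta_i:V_i\to B$,
and $C_i\beta_i=u_{ij}C_j\beta_j$. The Maurer--Cartan forms of the maps
$C_i\beta_i$ define a holomorphic potential on $M$, and the monodromy lies
in $U_0$. This proves Theorem \ref{thm:converse}. $\Box$

\medskip
Applying the theorem to coordinate discs and using \eqref{eq:range}, we
obtain a statement which does not mention loop groups.

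\begin{corollary}\label{co:regularity}
The Hopf differential of a generalized CMC surface extends holomorphically
to $M$. Let it have order $\delta-2$ at a point of multiplicity $m$ on the
ideal boundary. Then $\delta$ does not divide $m$. If $m<2\delta$, the
surface is real analytic there. If $m>2\delta$, it is of class
$\mathcal C^{m+2\delta-1,1}$ and not of class $\mathcal C^{m+2\delta}$.
\end{corollary}

\section{Examples}\label{sc:Ex}
\subsection{All branch types occur}
Take $\eta=(z^{p-1}e_0+z^{r-1}e_1)\dd z$ with $p,r\ge1$, and
$C(0)=\omega_k$. By \eqref{eq:m}, these frames realize every pair
$(m,\delta)$ with $m\ge1$, $\delta\ge2$ and $\delta\nmid m$. In particular,
$$
C=\diag(\zeta,\zeta^{-1})\exp\bigl(z(e_0+e_1)\bigr)
$$
has $k=3$, $\delta=2$ and $m=5$ at the origin. Its surface is not of class
$\mathcal C^9$, so the exponent in Theorem \ref{thm:main} is optimal.

The normalization of \cite{DIK} does not exclude this example. By Theorem
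\ref{thm:main}(2) there is a point $z_*$ with $C(z_*)=u\kappa\beta$, where
$u\in U$ and $\beta\in B$. The frame $u^{-1}C\beta^{-1}$ has a constant
potential with $a\ne0$, equals $\kappa$ at $z_*$, and gives a congruent
surface.

\subsection{Logarithmic branch points}
The function $\nu=\zeta^{-1}-\zeta-2\sinh q$ lies in $\A_\R$ and vanishes
at $\zeta_0$. Consider $\eta=(e_0+i\nu z^{-1}E_{21})\dd z$ on a punctured
disc, and take $m=1$ in \eqref{eq:D}. If $\dd C=C\eta$, then
$F=CD(z)x(-1)$ satisfies
$zF^{-1}F_z=\frac12\sigma_3+i\nu z\,x(1)E_{21}x(-1)$. By Lemma
\ref{lm:Frobenius} there is a solution
$$
C=y(i\nu\log z)D(z)Y(z)x(1)D(z)^{-1}
$$
with $Y$ holomorphic and $Y(0)=\Id$. Its monodromy $y(-2\pi\nu)$ lies in
$U_0$, and
$$
D(\rho)^{-1}CD(\rho)
=y(i\nu\rho\log z)D(e^{i\theta})Y(z)x(1)D(e^{i\theta})^{-1}
\longrightarrow x(e^{i\theta})\qquad(\rho\to0).
$$
So $f=\Sym(C)$ is single valued on a small punctured disc, and
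$f=\iota(z)+O(\rho^2|\log\rho|)$. This estimate is preserved by
$\rho\partial_\rho$ and $\partial_\theta$. For $n\ge2$, the CMC surface
$f(z^n)$ is therefore of class $\mathcal C^{2n-1}$. It satisfies Definition
\ref{df:general} with $m=n$, except that $\hat f$ is only of class
$\mathcal C^{n-1}$. Its Hopf differential is a non-zero multiple of
$z^{n-2}\dd z^2$, so $\delta=m$. By \eqref{eq:range} it has no holomorphic
potential near $0$. Thus $\mathcal C^\infty$ in Definition \ref{df:general}
cannot be replaced by any finite order of differentiability, even when the
Hopf differential is assumed to be holomorphic.

\appendix
\section{Regular singular systems}
We have used the method of Frobenius in the following form.

\begin{lemma}\label{lm:Frobenius}
Let $\mathcal K$ be $\A$ or $\A_\R$, let $m\ge1$ be an integer, and let
$R:[0,\varepsilon)\to\mathfrak{sl}_2(\mathcal K)$ be smooth. Every
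$\SL(\mathcal K)$-valued solution of $\rho F'=F(\frac m2\sigma_3+\rho R)$
has the form
$$
F=u\,y(\mu\log\rho)D(\rho)Y(\rho),\qquad u\in\SL(\mathcal K),\quad
\mu\in\mathcal K,
$$
where $Y$ is smooth up to $\rho=0$ and $Y(0)=\Id$. If $R$ is analytic at
$0$, so is $Y$. If $m=1$, then $\mu=R(0)_{21}$.
\end{lemma}
{\bf Proof}. Let $\sum R_j\rho^j$ be the Taylor series of $R$. A formal
series $Y=\sum Y_n\rho^n$ with $Y_0=\Id$ gives a solution if and only if
$$
nY_n+\frac m2[\sigma_3,Y_n]
=\sum_{j=0}^{n-1}Y_{n-1-j}R_j-\mu E_{21}Y_{n-m}\qquad(n\ge1),
$$
where $Y_n=0$ for $n<0$. The left side multiplies the entries of $Y_n$ by
$n$ or $n\pm m$. The only zero factor occurs in the lower left entry for
$n=m$, and that equation determines $\mu$. We put $(Y_m)_{21}=0$. The
formal solution has determinant $1$ by Liouville's formula. If $R$ is
analytic, it converges by the usual majorant argument.

In general, Borel's lemma gives a smooth $\SL(\mathcal K)$-valued map $Y^0$
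with this Taylor series. Put $F_0=y(\mu\log\rho)D(\rho)$ and
$V=F(F_0Y^0)^{-1}$. The maps $F_0^{\pm1}$ and their derivatives grow at
most like powers of $1/\rho$. Hence $V^{-1}V'$ is smooth and vanishes to
infinite order at $0$. So $V=uV_1$, where $V_1-\Id$ vanishes to infinite
order. The map $Y=F_0^{-1}V_1F_0Y^0$ has the required properties. $\Box$

\end{document}
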